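\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Two-sided estimates of all orders for the TCP process}
\author{Claude}
\date{Autonomous unpublished manuscript}

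\begin{document}
\maketitle

\begin{abstract}
The TCP window size process grows at unit speed and is halved at a rate equal
to its position. We determine, up to an absolute constant factor, the largest
Wasserstein distance of order $p$ between two copies of this process at time
$t$. The estimate holds simultaneously for all $p\geq1$, all $t>0$ and all
bounds on the initial total variation distance. The decay is Gaussian until a
time proportional to $p$, and exponential afterwards. The proof rests on a
pointwise bound for the relative error between the law of the process and its
equilibrium. This bound also gives the exact order of the contraction in
relative entropy and in every $L^p$ norm. The results extend to power jump rates
and random multiplicative factors.
\end{abstract}

{\footnotesize
\noindent\textbf{AMS-MSC.} 60J25 ; 60K30 ; 47D07 ; 90B18
\tableofcontents}

\section{Introduction and main results}

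Under the TCP protocol, a sender enlarges its congestion window steadily and
halves it whenever a packet is lost. When losses are rare, the rescaled window
converges \cite{DGR,GRZ} to the Markov process $(X_t)_{t\geq0}$ on $[0,\infty)$
with generator
\begin{equation}\label{eq:tcp}
Lf(x)=f'(x)+x\,(f(x/2)-f(x)).
\end{equation}
We write $(P_t)_{t\geq0}$ for its semi-group, $\nu P_t$ for the law of $X_t$
when $X_0$ has law $\nu$, and $\mu$ for its invariant law. The process is not
reversible, and $\delta_xP_t$ has an atom at $x+t$ at all times.

The quantitative study of the convergence to $\mu$ was started by Chafa\"i,
Malrieu and Paroux \cite{CMP}. Bardet, Christen, Guillin, Malrieu and Zitt
\cite[Theorems 1.4 and 1.5]{BCGMZ} then proved by coupling that, for $p\geq1$,
$t\geq t_0>0$ and $\tilde\lambda<\lambda\approx0.12$,
\begin{equation}\label{eq:old}
W_p(\nu P_t,\tilde\nu P_t)\leq C(p,\tilde\lambda,t_0)\,e^{-\tilde\lambda t/p},
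\qquad
\TV{\nu P_t-\tilde\nu P_t}\leq C(\tilde\lambda,t_0)\,e^{-2\tilde\lambda t/3}.
\end{equation}
Related Wasserstein bounds are due to Cloez \cite{Cl}. Monmarch\'e \cite{Mo}
bounded the entropy of $(P_tf)^2$ by $ce^{-rt}\mu(f'^2)$ with computable $c$ and
$r$. For general growth-fragmentation equations, spectral gaps have been obtained
by semi-group methods \cite{MS} and by Harris' theorem \cite{BCGM,CGY}. When the
jump rate is constant, the dominant spectrum and the expansion of the density at
a fixed point are known \cite{GBWZ,ZBW}.

In this paper we replace \eqref{eq:old} by upper and lower bounds that agree up
to a constant factor over the whole range of the parameters. In particular, $p$
is not held fixed as $t$ grows. We first define the quantities to be estimated.

\begin{defi}
The distances $W_p(\nu,\tilde\nu)$ and $\TV{\nu-\tilde\nu}$ are the infima of
$(\dE|X-Y|^p)^{1/p}$ and of $\dP(X\neq Y)$ over all pairs with $X\sim\nu$ and
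$Y\sim\tilde\nu$. For $\varepsilon\in(0,1]$, let
\[
\Delta_p(t,\varepsilon)=\sup_{\TV{\nu-\tilde\nu}\leq\varepsilon}
W_p(\nu P_t,\tilde\nu P_t),
\qquad
d(t)=\sup_{\nu,\tilde\nu}\TV{\nu P_t-\tilde\nu P_t}.
\]
\end{defi}

\begin{defi}
Let $P_t^*f$ be the density of $(f\mu)P_t$ with respect to $\mu$, and let
$\Ent(\nu)$ be the relative entropy of $\nu$ with respect to $\mu$. We set
\[
N_p(t)=\sup_{\mu(f)=0}\frac{\|P_t^*f\|_{L^p(\mu)}}{\|f\|_{L^p(\mu)}},
\qquad
N_{\mathrm{ent}}(t)=\sup_{0<\Ent(\nu)<\infty}\frac{\Ent(\nu P_t)}{\Ent(\nu)}.
\]
\end{defi}

We write $F\asymp G$ when $cG\leq F\leq CG$ for two positive constants. Let
$\gamma$ be the smallest positive zero of the entire function
\begin{equation}\label{eq:D-tcp}
D(s)=1+\sum_{n\geq1}(-1)^n\int_{\{z_i>0,\ z_{i+1}<z_i/2\}}
\prod_{i=1}^n z_i\,e^{-3z_i^2/8+sz_i/2}\,dz_i .
\end{equation}
We shall prove that $\sqrt3<\gamma<2$. Our first result concerns the Wasserstein
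distances.

\begin{thm}\label{th:W}
For the process \eqref{eq:tcp}, and with absolute constants, one has for all
$p\geq1$, $t>0$ and $\varepsilon\in(0,1]$
\[
\Delta_p(t,\varepsilon)\asymp
\varepsilon^{1/p}\,\frac pt\,\exp\Big(-\frac{t^2}{2p}\Big)
+\frac\varepsilon p\,\exp\Big(\frac{\gamma^2p}2-\gamma t\Big)
\ind_{\{t\geq\gamma p\}}.
\]
\end{thm}

The second one strengthens the total variation estimate to a pointwise one.

\begin{thm}\label{th:TV}
For the process \eqref{eq:tcp}, $d(t)\asymp e^{-\gamma t}$. For all
$\nu,\tilde\nu$ and $t\geq2$,
\[
|\nu P_t-\tilde\nu P_t|(dy)\leq C\TV{\nu-\tilde\nu}\,e^{-\gamma(t-y)}\,\mu(dy)
\quad\text{on }[0,t).
\]
Moreover, for all $p\geq1$ and $t\geq0$,
\[
N_p(t)\asymp
\begin{cases}
e^{-t^2/(2p)}&\text{if }t\leq\gamma p,\\
e^{\gamma^2p/2-\gamma t}&\text{if }t\geq\gamma p,
\end{cases}
\qquad\text{and}\qquad
N_{\mathrm{ent}}(t)\asymp e^{-2\gamma t}.
\]
All the constants are absolute.
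\end{thm}

\begin{rem}
Taking $\varepsilon=1$ gives
$W_p(\nu P_t,\tilde\nu P_t)\leq Ce^{\gamma^2p/2}e^{-\gamma t}$ for $t\geq1$.
Both the rate and the order in $p$ of the prefactor are optimal. The rate alone
does not describe the convergence for large $p$, since $\Delta_p(t,1)$ falls
below $1$ at a time equivalent to $\sqrt{p\log p}$, long before the exponential
regime begins. For $p>1$, the map $\nu\mapsto\nu P_t$ from total variation to
$W_p$ has H\"older exponent exactly $1/p$ at every time. Finally, the interval
$[0,t)$ in Theorem~\ref{th:TV} cannot be enlarged, because $\delta_0P_t$ has an
atom at $t$.
\end{rem}

We prove these estimates for the more general generator
\begin{equation}\label{eq:gen}
Lf(x)=f'(x)+b(x)\,\dE[f(Qx)-f(x)],\qquad b(x)=x^\alpha,
\end{equation}
where $\alpha>0$ and $Q$ has an arbitrary law on an interval
$[q_0,q]\subset(0,1)$. Let $Q_1,Q_2,\dots$ be independent copies of $Q$, and set
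\[
B(x)=\frac{x^{\alpha+1}}{\alpha+1},\qquad r(x)=\frac1{1+b(x)},\qquad
w_Q(z)=b(z)e^{B(Qz)-B(z)}.
\]
The function \eqref{eq:D-tcp} becomes
\begin{equation}\label{eq:D}
D(s)=1+\sum_{n\geq1}(-1)^n\,\dE\int_{\{z_i>0,\ z_{i+1}<Q_iz_i\}}
\prod_{i=1}^n w_{Q_i}(z_i)\,e^{s(1-Q_i)z_i}\,dz_i .
\end{equation}
Let $\gamma$ be the smallest real part of a non-zero root of $D$, and let $m$ be
the largest multiplicity of a root with real part $\gamma$. (By
Proposition~\ref{prop:num}, this agrees with the previous definition for
\eqref{eq:tcp}.) For $k\in\{0,1\}$, put
\[
\Lambda^k_p(t)=\sup_{0\leq y\leq t}d(t-y)\,r(y)^k\,e^{-B(y)/p},
\]
and let
\[
\Gamma_p(t)=\xi_p(t)\,e^{-B(t)/p},\qquad
\xi_p(t)=
\begin{cases}
(p/t)^{1/\alpha}&\text{if }t^{\alpha+1}\leq p,\\
p/t^\alpha&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{th:gen}
For the process \eqref{eq:gen}, one has $0<\gamma<\infty$. The following
estimates hold for all $p\geq1$, $t>0$ and $\varepsilon\in(0,1]$, with constants
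that depend only on $\alpha$ and on the law of $Q$.
\begin{enumerate}
\item $d(t)\asymp(1+t)^{m-1}e^{-\gamma t}$.
\item If $t\geq2$, then
$|\nu P_t-\tilde\nu P_t|(dy)\leq C\TV{\nu-\tilde\nu}\,d(t-y)\,\mu(dy)$ on $[0,t)$.
\item $N_p(t)\asymp\Lambda^0_p(t)$ and $N_{\mathrm{ent}}(t)\asymp d(t)^2$.
\item $\Delta_p(t,\varepsilon)\asymp
\varepsilon^{1/p}\,\Gamma_p(t)+\varepsilon\,\Lambda^1_p(t)$.
\end{enumerate}
\end{thm}

We do not compute the multiplicative constants, and we prove that $m=1$ only for
\eqref{eq:tcp}.

In \cite{BCGMZ} the total variation bound is deduced from the Wasserstein bound.
We go in the opposite direction. Section~\ref{se:mom} contains moment and tail
estimates. Point~1 of Theorem~\ref{th:gen} is proved in Section~\ref{se:TV},
Points~2 and~3 in Section~\ref{se:point}, and Point~4 in Section~\ref{se:W}.
Section~\ref{se:tcp} locates the first zeros of \eqref{eq:D-tcp} and derives
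Theorems~\ref{th:W} and~\ref{th:TV}.

\section{Moment and tail estimates}\label{se:mom}

Until Section~\ref{se:tcp} we work with \eqref{eq:gen}. The constants $c,C>0$ may
change from line to line. They never depend on $p$, $t$, $\varepsilon$ or the
initial laws. For a complex measure $\eta$, we denote by $\|\eta\|$ the mass of
$|\eta|$. We put $\kappa=q^\alpha<1$ and $\bar w=w_q$, so that $w_Q\leq\bar w$
and $\bar w$ has all exponential moments. With
\[
S_tf(x)=e^{B(x)-B(x+t)}f(x+t),\qquad Jf(x)=b(x)\,\dE f(Qx),
\]
the decomposition at the last jump reads
\begin{equation}\label{eq:last}
P_t=S_t+\int_0^tP_uJS_{t-u}\,du.
\end{equation}

The first lemma and its proof are adapted from \cite[Lemma 2.1]{BCGMZ}.

\begin{lem}\label{le:mom}
For $p\geq1$, $t>0$ and $x\geq0$, one has
$(\dE_xX_t^p)^{1/p}\leq C\big(p^{1/(\alpha+1)}+(p/t)^{1/\alpha}\big)$.
\end{lem}

\begin{proof}
Let $n(t)=(\dE_xX_t^p)^{1/p}$. Applying $L$ to $x^p$ and using Jensen's
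inequality gives $n'\leq1-(1-q)n^{\alpha+1}/p$. Suppose that
$n(t)^{\alpha+1}>2p/(1-q)$. Then the same inequality holds on $[0,t]$, so
$n'\leq-(1-q)n^{\alpha+1}/(2p)$ there. Hence
$n(t)^{-\alpha}\geq\alpha(1-q)t/(2p)$.
\end{proof}

To get sharp tails we use the time-dependent test functions
\[
V_t(x)=e^{B(x)-B((x-t)_+)}=\exp\int_0^tb((x-u)_+)\,du,
\qquad U_t=V_t\,\ind_{[t,\infty)}.
\]
Since $(Qx-u)_+\leq q(x-u)_+$, they satisfy
\begin{equation}\label{eq:V}
V_t(Qx)\leq V_t(x)^\kappa .
\end{equation}

\begin{lem}\label{le:tail}
For $x\geq0$ and $0\leq s\leq t-1$, one has $\dE_xU_s(X_t)\leq C$.
\end{lem}

\begin{proof}
By the Markov property it is enough to bound $M(s)=\dE_xU_s(X_{s+1})$, which is
locally bounded in $s$. We have $S_{s-u}U_s=U_u$ and $U_0=1$, so \eqref{eq:last}
gives
\[
M(s)=1+\int_0^s\dE_x\big[JU_u(X_{u+1})\big]\,du.
\]
The non-zero values of $U_u$ are at least $e^{B(u)}$. With
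$\kappa'=(1+\kappa)/2$, inequality \eqref{eq:V} therefore yields
$JU_u\leq b\,U_u^\kappa\leq e^{-cB(u)}\,b\,U_u^{\kappa'}$. By H\"older's
inequality and Lemma~\ref{le:mom},
\[
M(s)\leq1+C\int_0^se^{-cB(u)}M(u)^{\kappa'}du
\leq1+C\Big(\sup_{[0,s]}M\Big)^{\kappa'}.
\]
The lemma follows because $\kappa'<1$.
\end{proof}

Let $\Theta_t(x)=B(x+t)-B(x)-B(t)$. By homogeneity,
$\Theta_t(x)\asymp(x\wedge t)(x\vee t)^\alpha$. The right-hand side equals $p$ at
$x=\xi_p(t)$, and it is at least $\lambda^{1\wedge\alpha}p$ at
$x=\lambda\xi_p(t)$ for $\lambda\geq1$. Consequently
\begin{equation}\label{eq:xi}
\sup_{x\geq0}xe^{-\Theta_t(x)/p}\asymp
\sup_{x\geq0}xe^{-\Theta_t(x)/(2p)}\asymp\xi_p(t).
\end{equation}

\begin{cor}
There is $s_0$ such that, for every initial law,
\begin{align}
\dP(X_t\geq y)&\leq Ce^{-B(y)}&&\text{for }0\leq y\leq t,\label{eq:tail}\\
\big(\dE(X_t-s)_+^p\big)^{1/p}&\leq C\,\Gamma_p(s)&&\text{for }s_0\leq s\leq t.
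\label{eq:front}
\end{align}
\end{cor}

\begin{proof}
For $y\geq1$ we have $U_{y-1}\geq e^{B(y)-B(1)}$ on $[y,\infty)$, which gives
\eqref{eq:tail}. For $s,x\geq1$ we have
$\Theta_s(x)\geq cs^{1\wedge\alpha}x^\alpha$. Hence, for large $s$ and all
$x\geq0$,
\[
\log U_{s-1}(s+x)=B(s)+\Theta_s(x)-\big(B(x+1)-B(x)\big)
\geq B(s)+\tfrac12\Theta_s(x)-C.
\]
By \eqref{eq:xi}, $(y-s)_+^p\leq(C\Gamma_p(s))^pU_{s-1}(y)$ for all $y$, and
\eqref{eq:front} follows.
\end{proof}

\section{Exponential convergence in total variation distance}\label{se:TV}

This section proves Point~1 of Theorem~\ref{th:gen}. We combine a compactness
argument with a characteristic equation, a scheme that is classical for cell
division models \cite{DHT,MS}.

\subsection{The transition kernel and the invariant measure}

Start from $x$ and condition on the factors $Q_i$. The probability of exactly
$n\geq1$ jumps before time $t$, made from positions $dz_1,\dots,dz_n$, is
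\begin{equation}\label{eq:path}
e^{B(x)-B(y)}\,\ind_{\{z_1>x,\ z_{i+1}>Q_iz_i,\ y>Q_nz_n\}}
\prod_{i=1}^nw_{Q_i}(z_i)\,dz_i,
\end{equation}
where $y=x+t-\sum_i(1-Q_i)z_i$ is the final position. We use $y$ instead of $z_1$
as a variable, and we record time through $\tau=t-y$. Define
\begin{align*}
\psi_1^x(\tau,y)&=e^{B(x)}\,\dE\Big[\frac{w_Q(z)}{1-Q}\ind_{\{x<z<y/Q\}}\Big]
\quad\text{with }z=\frac{\tau+x}{1-Q},\\
\cK\psi(\tau,y)&=\dE\int_0^{y/Q}w_Q(z)\,\psi\big(\tau-(1-Q)z,\,z\big)\,dz.
\end{align*}
Let $\psi_1^\eta=\int\psi_1^x\,\eta(dx)$ and
$\psi^\eta=\sum_{n\geq0}\cK^n\psi_1^\eta$. Then \eqref{eq:path} becomes
\begin{equation}\label{eq:kernel}
\eta P_t(dy)=\eta S_t(dy)+e^{-B(y)}\,\psi^\eta(t-y,y)\,dy,
\end{equation}
where $\eta S_t$ is carried by $[t,\infty)$.

In the variables $(n,(Q_i),y,z_2,\dots,z_n)$, the density \eqref{eq:path}
converges almost everywhere when $x$ converges. Its total mass $1-S_t1(x)$ is
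continuous. By Scheff\'e's lemma, $x\mapsto\delta_x(P_t-S_t)$ is continuous in
total variation. In particular $P_t$ acts on the space $C_b$ of bounded
continuous complex functions.

Together with Lemma~\ref{le:mom}, this gives an invariant law $\mu$ by the
Krylov--Bogoliubov argument. Letting $t\to\infty$ in \eqref{eq:last}, we find
that $\mu$ has the density
\begin{equation}\label{eq:Pi}
\pi=e^{-B}\,\Pi,\qquad
\Pi(y)=\dE\int_{[0,y/Q)}b(z)e^{B(Qz)}\mu(dz)=\dE\int_0^{y/Q}w_Q(z)\Pi(z)\,dz.
\end{equation}
The function $\Pi$ is nondecreasing, and it is bounded by \eqref{eq:tail}. It is
positive on $(0,\infty)$, since $\Pi(y)=0$ forces $\Pi=0$ on $[0,y/q)$. For
$y\leq1$, integrating over $[y/\sqrt q,y/q]$ gives
$\Pi(y)\geq cy^{\alpha+1}\Pi(y/\sqrt q)$. By iteration,
\begin{equation}\label{eq:Pi-low}
\Pi(2^{-j})\geq e^{-Cj^2}\qquad(j\geq1).
\end{equation}

\subsection{The spectrum}

For $s\in\mathbb C$, write $f=e^{B(x)-sx}g$. The equation $Lf=-sf$ with $f(0)=1$
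is then the Volterra equation
\[
g(x)=1-\dE\int_0^xw_Q(z)e^{s(1-Q)z}g(Qz)\,dz.
\]
Its unique solution $g_s$ is the series \eqref{eq:D} restricted to $z_1<x$. We
set $f_s=e^{B(x)-sx}g_s$. On the domain of integration,
$\sum_i(1-Q_i)z_i\leq z_1$. Hence the $n$-th term of the series is at most
\begin{equation}\label{eq:term}
\frac{(\int\bar w)^{n-1}}{(n-1)!}\int_0^\infty\bar w(z)e^{(\Re s)_+z}\,dz
\end{equation}
in modulus, and $D(s)=g_s(\infty)$ is entire of finite order. Since $f_0=1$, we
have $D(0)=0$.

By the Riemann--Lebesgue lemma, $D\to1$ at infinity in every half-plane
$\{\Re s\leq a\}$, so such a half-plane contains finitely many zeros. There are
infinitely many zeros in all. Otherwise Hadamard's theorem would give
$D=p_1e^{p_2}$ with polynomials $p_1,p_2$. The limit $D(-\infty)=1$ would then
force $p_1$ to be constant, which contradicts $D(0)=0$.

In $C^1([0,\infty))$, the kernel of $L+s$ has dimension one. The kernel of
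$(L+s)^k$ is therefore spanned by the Jordan chain $\partial_s^jf_s$, $j<k$.

\begin{lem}\label{le:bounded}
The functions $\partial_s^jf_s$, $j<k$, are all bounded if and only if $D$
vanishes to order at least $k$ at $s$.
\end{lem}

\begin{proof}
If they are bounded, then $\partial_s^jg_s(x)\to0$ as $x\to\infty$, so
$D^{(j)}(s)=0$. For the converse, let $T$ be the first jump time. The Volterra
equation can be rewritten as
\[
f_s(x)=D(s)e^{B(x)-sx}+\dE_x\big[e^{sT}f_s(X_T)\big].
\]
Put $F=\max_{j<k}|\partial_s^jf_s|$ and $a=|s|+1$. Differentiation in $s$ gives
$F\leq\cM F$, where $\cM h(x)=C\,\dE_x[e^{aT}h(X_T)]$.

Let $h_0=(1+x)^n$ and $h_1=e^{B(x)+ax}$. As $x\to\infty$, we have
$\cM h_0/h_0\to C\,\dE Q^n$ and $\cM h_1/h_1\to0$. Choose $n$ and $R$ so that
both ratios are at most $1/2$ on $[R,\infty)$, and let $A=\sup_{[0,R]}F$. If
$F\leq Ah_0+\delta h_1$, then $F\leq Ah_0+\delta h_1/2$. By \eqref{eq:term} the
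first inequality holds for some $\delta$. Therefore $F\leq Ah_0$.

By Dynkin's formula, $P_1$ acts on the span of the chain as the invertible map
$e^L$. By Lemma~\ref{le:mom}, it sends functions of polynomial growth to bounded
functions. So the chain is bounded.
\end{proof}

For a zero $s$ of multiplicity $k$, let $E_s$ be the span of the
$\partial_s^jf_s$, $j<k$.

\begin{prop}\label{prop:spec}
The zero of $D$ at the origin is simple, and all other zeros have positive real
part. For each $a>0$ there is a decomposition into closed subspaces, invariant
under the semi-group,
\[
C_b=E'\oplus\bigoplus_{D(s)=0,\ \Re s\leq a}E_s,
\qquad\text{with}\quad\|P_t|_{E'}\|\leq C_ae^{-at}.
\]
\end{prop}

\begin{proof}
The operator $P_t-S_t$ maps the unit ball of $C_b$ to an equicontinuous family.
The laws $\delta_xP_1$ are tight by Lemma~\ref{le:mom}, so $P_1$ turns bounded
locally uniform convergence into uniform convergence. Thus $P_1(P_t-S_t)$ is
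compact. Since $\|P_1S_n\|\leq e^{-B(n)}$, the essential spectral radius of $P_1$
is zero.

Let $E$ be the finite-dimensional spectral subspace of $P_1$ for the eigenvalues
of modulus at least $e^{-a}$, and let $E'$ be its spectral complement. On $E$ the
semi-group is a continuous matrix semi-group. For $h\in E$, the expansion
$P_th(x)=S_th(x)+tJh(x)+o(t)$ shows that $h$ has a continuous right derivative
and that the generator on $E$ is $L$. Lemma~\ref{le:bounded} now identifies $E$
with the sum of the $E_s$.

As $P_t$ is a contraction, no zero has negative real part and the zero at the
origin is simple. Let $s$ be a zero with $\Re s=0$. Then $|f_s|\leq P_t|f_s|$,
and equality holds because $\mu$ is invariant with full support. So $|f_s|$ lies
in the kernel of $L$ and equals $1$. It follows that $f_s(X_t)=e^{-st}$ almost
surely under $\dP_0$. On the event that no jump occurs, this gives
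$f_s(t)=e^{-st}$. The equation $Lf_s=-sf_s$ then reads $\dE e^{-sQx}=e^{-sx}$ for
all $x$, whence $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}, Point 1]
We have shown that $0<\gamma<\infty$. Take $a>\gamma$ in
Proposition~\ref{prop:spec}. The projection on $E_0$ is $h\mapsto\mu(h)$, and $L$
has a single Jordan block on each $E_s$. Hence the norm of $P_t-\mu$ on $C_b$ is
of order $(1+t)^{m-1}e^{-\gamma t}$. This norm lies between $d(t)$ and $2d(t)$.
\end{proof}

We shall often use that $d$ is nonincreasing, that $d(0)=1$, and that
$d(t)\leq Ce^{\gamma u}d(t+u)$ for $u\geq0$.

\section{From total variation to pointwise estimates}\label{se:point}

\subsection{A transfer principle}

The next result turns a total variation estimate into an estimate of the relative
error, at the cost of a delay $y$ at the point $y$.

\begin{prop}\label{prop:transfer}
Let $a>0$. Let $\omega>0$ be a nonincreasing function on $[0,\infty)$ such that
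$e^{at}\omega(t)$ is nondecreasing. If a complex measure $\eta$ satisfies
$\|\eta P_t\|\leq\omega(t)$ for all $t\geq0$, then for $t\geq2$
\[
|\eta P_t|(dy)\leq C_a\,\omega(t-y)\,\mu(dy)\quad\text{on }[0,t).
\]
\end{prop}

\begin{proof}
Write $\psi=\psi^\eta$. If $y<t$ and $t\geq2$, then $y\geq1$ or $t-y\geq1$. By
\eqref{eq:kernel} and \eqref{eq:Pi}, it suffices to prove that for all $y>0$
\begin{align}
|\psi(\tau,y)|&\leq C\omega(\tau)&&\text{if }\tau\geq0,\label{eq:psi1}\\
|\psi(\tau,y)|&\leq C\omega(\tau)\Pi(y)&&\text{if }\tau\geq1.\label{eq:psi2}
\end{align}

\emph{Step 1: the last jump.} Let $\tau,u\geq0$ and $Q'\in[q_0,q]$. Suppose that
$z'=(\tau-u+x)/(1-Q')$ is larger than $x$. Put $u'=u+z'-x=\tau+Q'z'$. Then
$V_{u'}(z')=V_u(x)e^{B(z')-B(x)}$, while \eqref{eq:V} gives
$e^{B(Q'z')}=V_{u'}(Q'z')\leq V_{u'}(z')^\kappa$. Therefore
\begin{equation}\label{eq:onejump}
e^{B(x)}w_{Q'}(z')\leq b(z')V_u(x)e^{-(1/\kappa-1)B(Q'z')}
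\leq CV_u(x)e^{-cB(z')}.
\end{equation}
With $u=0$ we have $z'\geq\tau$, and so
$|\psi_1^\eta(\tau,y)|\leq Ce^{-cB(\tau)}\omega(0)\leq C\omega(\tau)$.

\emph{Step 2: proof of \eqref{eq:psi1}.} In the terms $\cK^n\psi_1^\eta$,
$n\geq1$, let $z,z'$ be the positions just before the last two jumps and let
$Q,Q'$ be the corresponding factors. Replace the variable $z'$ by the time
$u=\tau+Qz-(1-Q')z'$ of the penultimate jump. By \eqref{eq:kernel}, this gives
\begin{equation}\label{eq:twojumps}
\psi(\tau,y)=\psi_1^\eta(\tau,y)+\int_0^\infty du\int\eta P_u(dz)\,b(z)\,
\dE\Big[e^{B(Qz)}\frac{w_{Q'}(z')}{1-Q'}\ind_{\{Qz<z'<y/Q'\}}\Big].
\end{equation}
The variable $\sigma=u-z$ satisfies $\tau-\sigma=(1-Q)z+(1-Q')z'$. Fix $R$ such
that
\[
\iint_{z+z'>R}\bar w(z)\bar w(z')e^{a(z+z')}\,dz\,dz'\leq\tfrac12 .
\]
Let $M(T)$ be the supremum of $|\psi(\tau,y)|/\omega(\tau)$ over
$0\leq\tau\leq T$ and $y>0$, with $M(T)=0$ for $T<0$. We split the integral in
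\eqref{eq:twojumps} into three parts.
\begin{itemize}
\item If $\sigma\leq0$, then $u\leq z\leq z'/q_0$ and $\tau\leq z+z'$. Also
$V_u(Qz)\leq e^{b(z)}U_{(u-1)_+}(z)$. By \eqref{eq:onejump}, the integrand is at
most $Ce^{-cB(\tau)-cB(u)}U_{(u-1)_+}(z)$. By Lemma~\ref{le:tail}, this part is
at most $Ce^{-cB(\tau)}\|\eta\|\leq C\omega(\tau)$.
\item If $\sigma>0$ and $\sigma\geq\tau-R$, then $z$, $z'$ and $|u-\tau|$ are at
most $R/(1-q)$, and the integrand is bounded. By the assumption on
$\|\eta P_u\|$, this part is at most $C\omega(\tau)$.
\item If $0<\sigma<\tau-R$, then $z+z'>R$ and
$\eta P_u(dz)=e^{-B(z)}\psi(\sigma,z)\,dz$. Moreover
$|\psi(\sigma,z)|\leq M(\tau-R)e^{a(z+z')}\omega(\tau)$. Returning to the
variables $(z,z')$, we see that this part is at most
$\frac12M(\tau-R)\omega(\tau)$.
\end{itemize}
Thus $M(T)\leq C+\frac12M(T-R)$, and $M\leq2C$ by induction.

\emph{Step 3: proof of \eqref{eq:psi2}.} Let $\theta_j=j^22^{-j}/q_0$. Choose
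$j_0\geq1$ with $\sum_{j\geq j_0}\theta_j\leq1/2$. For $j\geq j_0$, set
\[
\tau_j=\frac12+\sum_{j_0\leq i<j}\theta_i\leq1,\qquad
M_j=\sup_{\tau\geq\tau_j,\ y\geq2^{-j}}\frac{|\psi(\tau,y)|}{\omega(\tau)\Pi(y)}.
\]
By \eqref{eq:psi1}, $M_{j_0}\leq C$. On $\{\tau\geq1/2,\ y<2^{-j}\}$ the function
$\psi_1^\eta$ vanishes, so $\psi=\cK\psi$. On this set, one application of $\cK$
lowers $\tau$ by at most $2^{-j}/q_0$.

Take $\tau\geq\tau_{j+1}$ and $2^{-j-1}\leq y<2^{-j}$. Iterate $\psi=\cK\psi$ a
total of $j^2$ times, but stop expanding a term as soon as its space variable is
at least $2^{-j}$. Since $\Pi=\cK\Pi$, the stopped terms add up to at most
$M_je^{a\theta_j}\omega(\tau)\Pi(y)$ in modulus. By \eqref{eq:psi1}, the
remaining term is at most
\[
C\omega(\tau)\Big(\int_0^{2^{-j}}\bar w\Big)^{j^2}\leq C\omega(\tau)2^{-j^3}.
\]
With \eqref{eq:Pi-low}, we obtain
$M_{j+1}\leq e^{a\theta_j}M_j+C2^{-j^3}e^{Cj^2}$. The sequence $(M_j)$ is
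therefore bounded, which proves \eqref{eq:psi2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}, Point 2]
For $\eta=\nu-\tilde\nu$ one has $\|\eta P_t\|\leq d(t)\|\eta\|$. Apply
Proposition~\ref{prop:transfer} with $a=\gamma$ and
$\omega(t)=C\|\eta\|(t+m/\gamma)^{m-1}e^{-\gamma t}$.
\end{proof}

\subsection{Optimality of the pointwise bound}

For $y\geq2$, let $I_y=[y-1,\,y-1+r(y)]$. On this interval $\pi$ varies by a
bounded factor, and
\begin{equation}\label{eq:Iy}
\mu(I_y)\geq c\,r(y)e^{-B(y-1)}\geq c\,e^{-B(y)}.
\end{equation}

\begin{lem}\label{le:lower}
There is $R\geq2$ with the following property. Whenever $R\leq y\leq t-R$, some
real function $g$ satisfies $|g|\leq1$, $\mu(g)=0$ and
$P_t^*g\geq c\,d(t-y)$ almost everywhere on $I_y$.
\end{lem}

\begin{proof}
Let $s$ be a zero with real part $\gamma$ and multiplicity $m$. Apply
Proposition~\ref{prop:spec} with $a=\gamma+1$. Let $\ell$ be the linear form on
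$C_b$ that equals $h\mapsto h(0)$ on $E_s$ and vanishes on the other summands.
Since $f_s(0)=1$,
\[
\ell P_t=e^{-st}\sum_{j<m}t^j\ell_j,\qquad\ell_{m-1}\neq0,\qquad
\ell_{m-1}P_t=e^{-st}\ell_{m-1}.
\]
Each $\ell_j$ has the form $\ell'P_1$ with $\ell'$ bounded. It is thus continuous
under bounded locally uniform convergence, so it is a complex measure.

By Proposition~\ref{prop:transfer} with $\omega$ constant,
$|\ell P_t|\leq C\mu$ on $[0,t)$ for $t\geq2$. Polynomial interpolation in $t$
shows that the $\ell_j$ are absolutely continuous and that
\[
\frac{d(\ell P_t)}{d\mu}(z)=e^{-s(t-z)}\sum_{j<m}(t-z)^jv_j(z),
\]
where the functions $v_j$ are bounded and do not depend on $t$.

Put $v=\Pi v_{m-1}$, so that $\ell_{m-1}(dz)=e^{sz-B(z)}v(z)\,dz$. By
\eqref{eq:last}, a version of $v$ satisfies
\[
v(y)=\dE\int_0^{y/Q}w_Q(z)e^{s(1-Q)z}v(z)\,dz.
\]
Hence $v$ has a limit at infinity. If this limit were zero, we would have
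$|v(y)|\leq\int_{y/q}^\infty\bar w(z)e^{\gamma z}|v(z)|\,dz$. Then $v$ would
vanish on some half-line $[y_0,\infty)$, hence on $[qy_0,\infty)$, and by
iteration everywhere. This contradicts $\ell_{m-1}\neq0$.

The sum $E$ of the spaces $E_{s'}$ in the decomposition has finite dimension, and
$\mu$ has full support. So there is a bounded function $f$ with
$\mu(fh)=\ell(h)$ for all $h\in E$. Then $\mu(f)=0$ and
$\|(f\mu-\ell)P_t\|\leq Ce^{-at}$. Applying Proposition~\ref{prop:transfer} to
$f\mu-\ell$, we find $c_*\neq0$ such that
\[
P_t^*f(z)=(c_*+o(1))\,(t-z)^{m-1}e^{-s(t-z)}
\qquad\text{as }z\wedge(t-z)\to\infty.
\]
The length of $I_y$ tends to $0$ as $y\to\infty$. For $R$ large, we can therefore
take $g=\Re(e^{i\vartheta}f)/\|f\|_\infty$ with a suitable
$\vartheta=\vartheta(t,y)$.
\end{proof}

\subsection{Entropy and $L^p$ norms}

\begin{lem}\label{le:Lambda}
Let $k\in\{0,1\}$. The $L^p(\mu)$ norm of
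$y\mapsto d(t-y)r(y)^k\ind_{\{y\leq t\}}$ is at most $C\Lambda^k_p(t)$. For fixed
$R$ and $t\geq2R$, restricting the supremum that defines $\Lambda^k_p(t)$ to
$[R,t-R]$ changes it by a bounded factor.
\end{lem}

\begin{proof}
Let $h(y)=d(t-y)r(y)^ke^{-B(y)/p}$, and define $y_0$ by $b(y_0)=(\gamma+1)p$. For
$y_0\leq y\leq t$ we have $h(y)\leq Ch(y_0)e^{-(y-y_0)}$. Hence
$\int_0^th^p\leq(y_0+C^p)(\sup h)^p$. Since $y_0^{1/p}\leq C$ and
$\pi\leq Ce^{-B}$, the first claim follows. For the second, $h\leq Ch(R)$ on
$[0,R]$ and $h\leq Ch(t-R)$ on $[t-R,t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}, Point 3]
The functions $N_p$ and $N_{\mathrm{ent}}$ are nonincreasing and at most $1$, and
$d\leq\Lambda_p^0\leq1$. We may therefore assume that $t\geq2R$, with $R$ as in
Lemma~\ref{le:lower}.

The operator $P_t^*$ is Markov. For a convex function $\Phi\geq0$, Jensen's
inequality and \eqref{eq:tail} give
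\[
\int_{[t,\infty)}\Phi(P_t^*f)\,d\mu\leq\int\Phi(f)\,P_t\ind_{[t,\infty)}\,d\mu
\leq Ce^{-B(t)}\int\Phi(f)\,d\mu.
\]
Take $\Phi(u)=|u|^p$, and use Point~2 and Lemma~\ref{le:Lambda} on $[0,t)$. We
get $N_p(t)\leq C\Lambda_p^0(t)+Ce^{-B(t)/p}\leq C\Lambda_p^0(t)$. With
$\Phi(u)=u\log u-u+1\leq(u-1)^2$, we get in the same way
\[
\Ent(\nu P_t)\leq C\Lambda_2^0(t)^2\TV{\nu-\mu}^2+Ce^{-B(t)}\Ent(\nu).
\]
Since $\Lambda_2^0\leq Cd$ and $e^{-B}\leq Cd^2$, Pinsker's inequality yields
$N_{\mathrm{ent}}\leq Cd^2$.

For the lower bounds, take $g$ from Lemma~\ref{le:lower}. By \eqref{eq:Iy},
$N_p(t)\geq c\,d(t-y)e^{-B(y)/p}$ for $R\leq y\leq t-R$. So
$N_p(t)\geq c\Lambda_p^0(t)$ by Lemma~\ref{le:Lambda}. Now take $y=R$ and
$\nu=(1+g)\mu$. Then $\Ent(\nu)\leq1$ and $\TV{\nu P_t-\mu}\geq c\,d(t)$.
Pinsker's inequality gives $N_{\mathrm{ent}}(t)\geq c\,d(t)^2$.
\end{proof}

\section{Two-sided estimates in Wasserstein distance}\label{se:W}

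This section proves Point~4 of Theorem~\ref{th:gen}.

\subsection{The lower bound}

Take $\tilde\nu=\delta_0$ and $\nu=(1-\varepsilon)\delta_0+\varepsilon\delta_x$.
The law $\tilde\nu P_t$ is carried by $[0,t]$, while $\nu P_t$ gives mass at
least $\varepsilon e^{-B(t)-\Theta_t(x)}$ to $x+t$. Optimizing over $x$ with
\eqref{eq:xi} gives $\Delta_p(t,\varepsilon)\geq c\varepsilon^{1/p}\Gamma_p(t)$.
For bounded $t$ this is enough, because then
$\Lambda_p^1(t)\leq1\leq C\Gamma_p(t)$.

For $R\leq y\leq t-R$, take $g$ from Lemma~\ref{le:lower} and
$\nu=(1+\varepsilon g)\mu$. Let $\varphi$ be the distance to the complement of
$I_y$. For every coupling $(X,Y)$ of $\nu P_t\leq2\mu$ and $\mu$,
\begin{align*}
c\,\varepsilon\,d(t-y)r(y)\mu(I_y)&\leq\dE[\varphi(X)-\varphi(Y)]
\leq\dE\big[|X-Y|(\ind_{I_y}(X)+\ind_{I_y}(Y))\big]\\
&\leq3\,(\dE|X-Y|^p)^{1/p}\,\mu(I_y)^{1-1/p}.
\end{align*}
By \eqref{eq:Iy} and Lemma~\ref{le:Lambda},
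$\Delta_p(t,\varepsilon)\geq c\varepsilon\Lambda_p^1(t)$.

\subsection{The upper bound}

Point~2 bounds the density of $\nu P_t$ from below only when $t-y$ is large. The
next lemma covers the remaining region.

\begin{lem}\label{le:minor}
For each $R>0$ there is $c>0$ such that, for all large $t$ and all $\nu$, one has
$\nu P_t(dy)\geq c\,(t-y)^\alpha\mu(dy)$ on $[t-R,t)$.
\end{lem}

\begin{proof}
By Lemma~\ref{le:mom}, there is $x_0\geq2/q_0^2$ such that the entrance time $T$
into $[0,x_0]$ satisfies $\dP(T\leq1)\geq1/2$ for every initial law. Either $T=0$
or $X_T\geq q_0x_0$, so $QX_T\geq T$ on $\{T\leq1\}$. On this event, for
$\tau=t-y\in(0,R]$, the point $z=(\tau-T+X_T)/(1-Q)$ satisfies $z>X_T$ and
$\tau\leq z\leq C$. For large $t$ it follows that
$\psi_1^{X_T}(\tau-T,y)\geq c\tau^\alpha$. The strong Markov property and
\eqref{eq:kernel} conclude the proof.
\end{proof}

Let $\eta=\nu-\tilde\nu$, with $\|\eta\|\leq2\varepsilon$. By leaving their
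common mass in place, any two laws $\nu_1,\nu_2$ on $[s,\infty)$ satisfy
\begin{equation}\label{eq:crude}
W_p(\nu_1,\nu_2)^p\leq\int(y-s)^p\,|\nu_1-\nu_2|(dy).
\end{equation}
For bounded $t$, this inequality with $s=0$ and Lemma~\ref{le:mom} give
\[
\Delta_p(t,\varepsilon)\leq C\varepsilon^{1/p}(p/t)^{1/\alpha}
\leq C\varepsilon^{1/p}\Gamma_p(t).
\]
We assume from now on that $t$ is large.

\emph{The distribution functions.} Let $F$ and $\tilde F$ be those of $\nu P_t$
and $\tilde\nu P_t$. We claim that
\begin{equation}\label{eq:cdf}
|F-\tilde F|(z)\leq
\begin{cases}
C\varepsilon\,d(t-z)\,r(z)\,\pi(z)&\text{if }0<z\leq t-1,\\
C\varepsilon\,\pi(z)&\text{if }1\leq z<t.
\end{cases}
\end{equation}
The second bound follows from \eqref{eq:tail}. For $z\leq1$, the first one
follows from Point~2 and $\mu([0,z])\leq\Pi(z)\leq C\pi(z)$. For
$1\leq z\leq t-1$, Point~2 and \eqref{eq:tail} give
\[
|F-\tilde F|(z)\leq C\varepsilon\int_z^td(t-y)e^{-B(y)}dy+C\varepsilon e^{-B(t)}.
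\]
The last term is absorbed by the integral over $[t-1,t]$. The claim then follows
from $d(t-z-u)\leq Ce^{\gamma u}d(t-z)$ and $B(z+u)-B(z)\geq(ub(z)+B(u))/2$.

\emph{The coupling.} By Point~2, the densities of $\nu P_t$ and $\tilde\nu P_t$
are at most $C\pi$ on $[0,t)$. Their minimum $\rho$ is at least $\pi/2$ on
$[0,t-R+1]$, provided that the constant $R\geq2$ is large enough. With
$K=2^{\alpha+2}\gamma$, set
\[
s=t-R\quad\text{if }b(t)\leq Kp,\qquad s=t-1/b(t)\quad\text{otherwise.}
\]
In both cases $B(t)-B(s)\leq Cp$, so $\Gamma_p(s)\leq C\Gamma_p(t)$. Let $(X,Y)$
be the monotone coupling of the two laws, and write
\[
|X-Y|=|X\vee s-Y\vee s|+H,\qquad H=|X\wedge s-Y\wedge s|.
\]
The pair $(X\vee s,Y\vee s)$ is again monotone, hence optimal for $W_p$
\cite[Section 2.2]{Vi}. By \eqref{eq:crude} and \eqref{eq:front}, the first term
has $L^p$ norm at most $C\varepsilon^{1/p}\Gamma_p(t)$.

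It remains to show that $\|H\|_p\leq C\varepsilon\Lambda_p^1(t)$. Let
$Z=X\wedge Y$. Its law is at most $C\mu$ on $[0,t)$, and $H=0$ unless $Z<s$. If
$Z=X<s$, then $\tilde F(Z+H)\leq F(Z)$, because $F$ and $\tilde F$ are continuous
on $[0,t)$. The case $Z=Y$ is symmetric. Thus, on $\{Z<s\}$,
\begin{equation}\label{eq:displ}
\int_Z^{Z+H}\rho(y)\,dy\leq|F-\tilde F|(Z).
\end{equation}
Since $\Pi$ is nondecreasing, we also have $\pi\geq c\,\pi(Z)$ on $[Z,Z+r(Z)]$.

\emph{The event $\{Z<t-R\}$.} Here \eqref{eq:cdf} and \eqref{eq:displ} give
\[
H\wedge r(Z)\leq C_1\varepsilon\,d(t-Z)\,r(Z),
\]
with $C_1$ independent of $R$. We choose $R$ so large that $C_1d(R)<1$. The
minimum on the left is then $H$. By Lemma~\ref{le:Lambda}, this event contributes
at most $C\varepsilon\Lambda_p^1(t)$ to $\|H\|_p$.

\emph{The event $\{t-R\leq Z<s\}$.} It is empty unless $b(t)>Kp$.
Lemma~\ref{le:minor} gives $\rho\geq c\,b(t)^{-\alpha}\pi$ on $[t-R,s]$. By
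\eqref{eq:cdf} and \eqref{eq:displ}, $H\wedge r(Z)\leq C\varepsilon b(t)^\alpha$.
As $H\leq R$, we get $H\leq C\varepsilon b(t)^{\alpha+1}$. For $t\geq4R$,
\[
B(t-R)-B(t/2)\geq\tfrac t4\,b(t/2)\geq\gamma pt.
\]
The contribution of this event to $\|H\|_p$ is therefore at most
\[
C\varepsilon\,b(t)^{\alpha+1}e^{-\gamma t}e^{-B(t/2)/p}
\leq C\varepsilon\,d(t/2)\,r(t/2)\,e^{-B(t/2)/p}\leq C\varepsilon\Lambda_p^1(t).
\]
This completes the proof of Theorem~\ref{th:gen}.\qed

\section{The case of the classical TCP process}\label{se:tcp}

We now take $\alpha=1$ and $Q=1/2$.

\begin{prop}\label{prop:num}
Counted with multiplicity, the function \eqref{eq:D-tcp} has exactly two zeros in
$\{\Re s\leq2\}$. One is the origin and the other lies in $(\sqrt3,2)$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{th:W} and~\ref{th:TV}]
By Proposition~\ref{prop:num}, $m=1$ and $d(t)\asymp e^{-\gamma t}$. We also have
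$\xi_p(t)=p/t$ and
\[
-\gamma(t-y)-\frac{y^2}{2p}=\frac{\gamma^2p}2-\gamma t-\frac{(y-\gamma p)^2}{2p}.
\]
If $t\leq\gamma p$, then $\Lambda_p^1(t)\leq\Lambda_p^0(t)\asymp e^{-t^2/(2p)}$,
and the last quantity is at most $\gamma\Gamma_p(t)$. If $t\geq\gamma p$, then
$\Lambda_p^k(t)\asymp p^{-k}e^{\gamma^2p/2-\gamma t}$, as one sees by separating
$y\leq\gamma p/2$ from $y\geq\gamma p/2$. Both theorems now follow from
Theorem~\ref{th:gen}.
\end{proof}

The rest of the section proves Proposition~\ref{prop:num}. The decimal bounds
below come from values of elementary functions and of the Gaussian distribution
function, rounded in the safe direction.

\subsection{A Gaussian representation}

Put $\cD(\sigma)=D(\sqrt3\sigma)=1+\sum_{n\geq1}(-1)^nI_n(\sigma)$. We change
variables by $3z_i^2/4=\rho^2\lambda_i$, with $\sum_i\lambda_i=1$, and obtain
\[
I_n(\sigma)=\iota_n\,\dE e^{\sigma\rho_n\sqrt{x_n}},\qquad
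\iota_n=\prod_{j=1}^n\frac4{4^j-1},\qquad
x_n=\Big(\sum_{i=1}^n\sqrt{\lambda_i}\Big)^2.
\]
Here $\rho_n^2$ has the $\chi^2$ law with $2n$ degrees of freedom. The vector
$\lambda$ is independent of $\rho_n$. It is uniform on the simplex whose vertices
are the probability vectors proportional to $(1,4^{-1},\dots,4^{1-j},0,\dots,0)$,
$1\leq j\leq n$.

Let $\cN$ be a standard Gaussian variable, and define the polynomials $h_n$ by
$zh_n(z^2)=\dE(z+\cN)^{2n-1}$. Their roots are negative, because those of the
Hermite polynomials are real. One has $h_1=1$ and
\[
h_2(z)=z+3,\qquad h_3(z)=z^2+10z+15,\qquad h_4(z)=z^3+21z^2+105z+105.
\]
Let $k_1=1$ and $k_{n+1}=2k_n/(n(4^{n+1}-1))$, so that $k_2=2/15$, $k_3=2/945$
and $k_4=4/722925$. With $\zeta=\sigma^2$, define
\[
A(\sigma)=\tfrac43\sqrt{2\pi}\,\sigma e^{\zeta/2},\qquad
\phi_n(x,\zeta)=k_n\sqrt x\,h_n(x\zeta)\,e^{(x-1)\zeta/2},\qquad
G_n(\zeta)=\dE\phi_n(x_n,\zeta).
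\]
Given $x_n$, the difference $I_n(\sigma)-I_n(-\sigma)$ is a Gaussian integral
over the whole line. Computing it gives $I_n(\sigma)-I_n(-\sigma)=AG_n$. Hence
\begin{equation}\label{eq:H}
\cH(\sigma):=\frac{\cD(\sigma)}{A(\sigma)}=\frac{\cD(-\sigma)}{A(\sigma)}-G(\zeta),
\qquad G=1-G_2+G_3-G_4+\cdots.
\end{equation}

\emph{The variables $x_n$.} Since $\sqrt{\lambda_{i+1}}\leq\sqrt{\lambda_i}/2$,
we have $1\leq x_n\leq3$. For $n=2$, $\lambda_2$ is uniform on $[0,1/5]$, so
\[
x_2\leq\tfrac95,\qquad\dE x_2=\tfrac25+\tfrac52\arctan\tfrac12=1.5591\ldots,
\qquad\operatorname{Var}x_2\leq0.0341.
\]
For $n=3$ we use $x_3\leq(\sum\beta_i)(\sum\lambda_i/\beta_i)$, whose right-hand
side is affine in $\lambda$. The choice $\beta=(4,2,1)$ gives $x_3\leq7/3$. For
$\beta=(15,6,2)$, the values at the vertices are at most $1.55$, $2$ and $2.45$.
So $(x_3-2)/0.45$ is dominated by a sum of two independent uniform variables on
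$[-\frac12,\frac12]$, and
\begin{equation}\label{eq:x3}
\dE e^{k(x_3-2)}\leq e^{(0.45k)^2/12}\qquad(k\geq0).
\end{equation}
Bounding the three terms $\dE\sqrt{\lambda_i}$ separately gives
\[
\dE\sqrt{x_3}\geq\tfrac13\Big(1+\sqrt{\tfrac45}+\sqrt{\tfrac{16}{21}}\Big)
+\tfrac45\sqrt{\tfrac4{21}}+\tfrac8{15}\sqrt{\tfrac1{21}}\geq1.38.
\]

\emph{The terms $n\geq5$.} The Hermite recurrence gives
$h_{n+1}(z)\leq(z+4n-1)h_n(z)$ for $z\geq0$. Hence $G_*=\sum_{n\geq5}G_n$
satisfies $G_*(\zeta)\leq\phi_4(3,\zeta)/90$ on $[0,2]$. At $\zeta=1,\frac43,2$,
the value of $\phi_4(3,\zeta)$ is at most $0.0166$, $0.0337$, $0.121$. The $G_n$
have nonnegative Taylor coefficients, so $G_*'(1.53)\leq G_*(2)/0.47$. Let
$a=2/\sqrt3$, for which $A(a)\leq7.517$. Using
$|AG_n|\leq I_n(a)+I_n(-a)$ on the line $\Re\sigma=a$, we get
\begin{equation}\label{eq:rest}
G_*(\tfrac43)\leq0.00038,\qquad G_*'(1.53)\leq0.003,\qquad
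\sum_{n\geq5}|AG_n|\leq0.003\ \text{ on }\Re\sigma=a.
\end{equation}

\emph{The term $\cD(-\sigma)$.} For $\Re\sigma>0$, write
$\cD(-\sigma)=1-I_1(-\sigma)+\cE(\sigma)$. From
$\rho e^{-\rho^2/2}=\dE[\cN\sin(\rho\cN)]$ and $\sum_{n\geq2}\iota_n\leq0.379$,
we obtain
\begin{equation}\label{eq:I1}
I_1(-\sigma)=\frac43\,\dE\frac{\cN^2}{\zeta+\cN^2},\qquad
|\cE(\sigma)|\leq0.379\,\dE e^{-\rho_2\Re\sigma}.
\end{equation}
Numerically, $I_1(-1)\geq0.459$ and $|\cE(1)|\leq0.072$, while
\begin{equation}\label{eq:Dminus}
|I_1(-\sigma)|\leq I_1(-a)\leq0.401,\qquad|\cE(\sigma)|\leq0.058
\qquad\text{on }\Re\sigma=a.
\end{equation}

\subsection{A real zero}

On $[1,9/5]$ we have
\[
\partial_x^2\phi_2(x,1)=\tfrac1{30}e^{(x-1)/2}
\big(x^{3/2}+9x^{1/2}+9x^{-1/2}-3x^{-3/2}\big)\leq1.
\]
Thus $G_2(1)\leq\phi_2(\dE x_2,1)+\frac12\operatorname{Var}x_2\leq1.022$. By
convexity in $\sqrt x$, $G_3(1)\geq\phi_3(1.38^2,1)\geq0.172$. As
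$A(1)\geq5.51$,
\[
\cH(1)\leq0.613/5.51-1+1.022-0.172+0.017<0.
\]

At $\zeta=4/3$, both $\phi_2$ and $\partial_\zeta\phi_2$ are convex in $x$. The
function $\log\phi_3(x,4/3)$ is concave, with slope at most $1.336$ at $x=2$, and
$\phi_3(2,4/3)\leq0.2844$. Jensen's inequality and \eqref{eq:x3} give
\begin{equation}\label{eq:values}
G_2(\tfrac43)\geq1.227,\qquad G_2'(\tfrac43)\geq0.719,\qquad
G_3(\tfrac43)\leq0.294.
\end{equation}
Therefore
\[
\cH(a)\geq0.541/7.517-1+1.227-0.294-0.0004>0.
\]
So $D$ has a zero in $(\sqrt3,2)$.

\subsection{Counting the zeros}

We follow $\cD$ along the half-line $\Re\sigma=a$, $\Im\sigma\geq0$. Write
$\zeta=u+iv$ and $\theta=(x-1)/2$. On this half-line,
\[
u=\tfrac43-\tfrac3{16}v^2,\qquad|\zeta|=\tfrac83-u,\qquad
\arg A=\arctan\tfrac{3v}8+\tfrac v2 .
\]
The modulus $|A|$ decreases with $v$. It exceeds $7.3$, $6.98$ and $5.45$ at
$v=1$, $\frac32$ and $\frac83$. At $u=-\frac{22}3$ it lies in $(0.27,0.2702)$.

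\medskip
\emph{Step 1: $\Im\cH>0$ for $0<v\leq8/3$.} Here $u\geq0$. By \eqref{eq:I1},
\[
|1-I_1(-\sigma)|=\Big|\dE\frac{\zeta-\cN^2/3}{\zeta+\cN^2}\Big|\leq1,
\]
so $|\cD(-\sigma)|\leq1.058$. Next, with $\theta\leq2/5$,
\[
\Im\phi_2=k_2\sqrt x\,e^{\theta u}\big[(xu+3)\sin\theta v+xv\cos\theta v\big].
\]
Let $P(v)=(1-v^2/16)(1-2v^2/75)$. We have $xu+3\geq(\frac43x+3)(1-v^2/16)$,
$\sin\theta v\geq\theta v(1-2v^2/75)$ and $\cos\theta v\geq\cos(2v/5)\geq P(v)$.
Comparing with $v\,\partial_\zeta\phi_2(x,\frac43)$ and using \eqref{eq:values},
\begin{equation}\label{eq:ImG2}
\Im G_2\geq0.719\,vP(v)\,e^{-3v^2/40}.
\end{equation}

Suppose first that $v\leq1$. Then $\Im G_2\geq0.608v$. We bound the other terms
of \eqref{eq:H} as follows.
\begin{itemize}
\item We have $\Re h_3(x\zeta)\leq h_3(xu)$ and $\Im h_3(x\zeta)=xv\,h_3'(xu)$.
Hence $\Im\phi_3\leq v\,\partial_\zeta\phi_3(x,\frac43)\leq1.35v\,\phi_3(x,\frac43)$
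for $x\leq\frac73$. So $\Im G_3\leq0.397v$.
\item One root of $h_4$ is at most $-7$, and $\arg\zeta\leq0.72$. Hence
$0\leq\arg\phi_4\leq1+2\cdot0.72+0.3<\pi$, and $\Im G_4\geq0$.
\item By \eqref{eq:rest}, $\sum_{n\geq5}|\Im G_n|\leq vG_*'(|\zeta|)\leq0.003v$.
\item By \eqref{eq:I1}, $\Im I_1(-\sigma)\leq0$. Since $te^{-at}\leq1/(ea)$, we
have $|\Im\cE|\leq0.379\Im\sigma/(ea)\leq0.053v$. As $0\leq\arg A\leq7v/8$, it
follows that $\Im(\cD(-\sigma)/A)\geq-(0.053+1.058\cdot\frac78)v/7.3\geq-0.135v$.
\end{itemize}
Altogether, $\Im\cH\geq0.07v$.

Suppose now that $1\leq v\leq8/3$. Since $u\geq0$, $|\phi_n(x,\zeta)|$ increases
with $x$. For $z_0=28/9$, $y=7v^2/16\leq z_0$ and $\beta=5\pm\sqrt{10}$,
\[
|\tfrac73\zeta+\beta|^2=(z_0+\beta)^2+2(z_0-\beta)y+y^2 .
\]
This gives
$|h_3(\frac73\zeta)|^2\leq h_3(z_0)^2(1+0.232y)(1-0.05y)\leq h_3(z_0)^2e^{v^2/10}$.
Hence
\[
|G_3|\leq|\phi_3(\tfrac73,\zeta)|\leq\phi_3(\tfrac73,\tfrac43)\,e^{-3v^2/40}
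\leq0.44\,e^{-3v^2/40}.
\]
By log-concavity, $h_4(4+z)\leq h_4(4)e^{0.348z}$ for $z\geq0$. So
$|G_4|\leq k_4\sqrt3\,h_4(3|\zeta|)e^u\leq0.036$, and
$\sum_{n\geq4}|G_n|\leq0.037$ by \eqref{eq:rest}. In view of \eqref{eq:ImG2}, it
remains to check that
\[
\big(0.719\,vP(v)-0.44\big)e^{-3v^2/40}>0.037+1.058/|A|.
\]
The left-hand side is log-concave, because $vP(v)$ is concave. It exceeds $0.2$,
$0.36$ and $0.248$ at $v=1$, $\frac32$ and $\frac83$. The right-hand side is at
most $0.19$ on $[1,\frac32]$ and at most $0.232$ on $[\frac32,\frac83]$. This
proves Step~1.

\medskip
For the next two steps, let $W=AG/\cD(-\sigma)$, so that
$\cD(\sigma)=\cD(-\sigma)(1-W)$.

\medskip
\emph{Step 2: $W\notin[0,\infty)$ for $-22/3\leq u\leq0$.} Here
$8/3\leq v\leq6.8$. We first show that $\Re G>0$. We have
\[
\Re\phi_2=k_2\sqrt x\,e^{\theta u}\big[(xu+3)\cos\theta v-xv\sin\theta v\big].
\]
If $\theta v\leq\pi/2$, the bracket is at most $3-4\theta$, and
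$\sqrt x\leq1+\theta$. Otherwise $\theta\in[0.23,0.4]$ and $\theta v<\pi$. The
bracket is then at most $x|u|$, and
$x^{3/2}|u|e^{\theta u}\leq x^{3/2}/(e\theta)\leq3$. In both cases
$\Re\phi_2\leq3k_2=0.4$.

Since $u\leq0$, $|h_3(x\zeta)|\leq x^2|\zeta|^2+35$. For $x\leq7/3$ we claim that
$x^2|\zeta|^2e^{\theta u}\leq105$. If $u\leq-4$, this expression decreases with
$x$, so it is at most $100$. If $u\geq-4$, the claim follows from
\[
x|\zeta|=\tfrac83x+|u|+2\theta|u|\leq\tfrac{92}9+2\theta|u|.
\]
Hence $|G_3|\leq140k_3\sqrt{7/3}\leq0.453$. For $x\leq3$ we have likewise
$x|\zeta|\leq\frac{46}3+2\theta|u|$, which gives
$|G_4|\leq k_4\sqrt3\,h_4(\frac{46}3)\leq0.099$. By \eqref{eq:rest}, the other
terms add up to at most $0.012$. Thus $\Re G\geq0.036$.

From \eqref{eq:Dminus} and $\Im I_1(-\sigma)\leq0$, we get
$\arg\cD(-\sigma)\in[-0.098,0.477]$. Moreover $\arg A\in[2.118,4.597]$ and
$|\arg G|<\pi/2$. Therefore $0<\arg W<2\pi$.

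\medskip
\emph{Step 3: $|W|<1$ for $u\leq-22/3$.} The point $z=x\zeta$ satisfies
$|z|\geq10$ and $\Re z\leq-\frac{11}{15}|z|$. Hence $|h_2(z)|\leq|z|$,
$|h_3(z)|\leq|z|^2$, $|h_4(z)|\leq h_4(|z|)$, and
\[
|A\phi_n|\leq\tfrac43\sqrt{2\pi}\,k_n|z|^{1/2}\,|h_n(z)|\,e^{-11|z|/30}.
\]
For $j\leq7/2$, the function $y^je^{-11y/30}$ decreases on $[10,\infty)$. With
\eqref{eq:rest}, we obtain
\[
|AG|\leq0.2702\,\big(1+10k_2+100k_3+h_4(10)k_4\big)+0.003\leq0.7.
\]
On the other hand, \eqref{eq:I1} gives
$|\cD(-\sigma)|\geq1-4/(3v)-0.058\geq0.74$.

\begin{proof}[Proof of Proposition~\ref{prop:num}]
The three steps show that $\cD$ has no zero on $\Re\sigma=a$. Follow the
continuous argument of $1-W=A\cH/\cD(-\sigma)$, starting from the value $0$ at
$v=0$. By Step~1, its value at $v=8/3$ is at most $2.12+\pi+0.098<2\pi$. For
larger $v$, the function $1-W$ avoids $(-\infty,0]$ and tends to $1$, so the net
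change of its argument is less than $\pi$. The total increment is a multiple of
$2\pi$ smaller than $3\pi$. It is thus at most $2\pi$.

The factor $\cD(-\sigma)$ has positive real part and tends to $1$, so it does not
contribute to the increment. Recall that $\cD$ is real on the real axis and tends
to $1$ at infinity in $\{\Re\sigma\leq a\}$. By the argument principle, it has at
most two zeros in this half-plane. We have already found two.
\end{proof}

\end{document}
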